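\documentclass[reqno,12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks,linkcolor=blue,citecolor=red]{hyperref}
\numberwithin{equation}{section}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{dfn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\newtheorem{prob}[thm]{Problem}

\newcommand{\bR}{\mathbb{R}}
\newcommand{\bQ}{\mathbb{Q}}
\newcommand{\bZ}{\mathbb{Z}}
\newcommand{\bP}{\mathbb{P}}
\newcommand{\bH}{\mathbb{H}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\ML}{\mathcal{ML}}
\newcommand{\eML}{\widehat{\mathcal{ML}}}
\newcommand{\tri}{\triangle}
\newcommand{\sfx}{\mathsf{x}}
\newcommand{\bep}{\boldsymbol{\epsilon}}
\DeclareMathOperator{\sgn}{sgn}

\title[Sign stability and pseudo-Anosov classes: a short proof]
{A short proof of the characterization of generic pseudo-Anosov mapping classes by sign stability}
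\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Ishibashi and Kano characterized the generic pseudo-Anosov mapping classes of a punctured surface by uniform sign stability, and also by North-South dynamics on the space of enhanced measured laminations. They further identified the cluster stretch factor with the pseudo-Anosov one. We give a short proof of their theorem that uses no train tracks, no doubling of the surface and no block decomposition of the tangent action. The proof also decides which representation paths of an arbitrary pseudo-Anosov class are sign-stable.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

By the Nielsen--Thurston classification \cite{Th88}, every element of the mapping class group $MC(\Sigma)$ of a surface $\Sigma$ is periodic, reducible or pseudo-Anosov, and its type is visible in its action on measured laminations. When $\Sigma$ has punctures, this action is very explicit. Each ideal triangulation gives global \emph{shear coordinates} on the space $\eML$ of enhanced measured laminations, and a flip changes them by a piecewise linear map, the tropical cluster $\cX$-transformation \cite{FG07}. This leads to the following question.

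\begin{prob}[Papadopoulos--Penner \cite{PP93}]\label{prob:PP}
How can the Nielsen--Thurston type of a mapping class be read off from its expressions in coordinates?
\end{prob}

\subsection{Pseudo-Anosov property and sign stability}
Write a mapping class $\phi$ as a sequence $\gamma$ of flips and relabelings, called a \emph{representation path}. The signs of the shear coordinates of a lamination at the flipped edges select a linear piece of $\phi$. The path is \emph{sign-stable} on a set of laminations if, along the orbit of every nonzero member, these signs eventually equal one fixed sequence without zeros \cite{IK19}. The spectral radius of the resulting linear piece is the \emph{cluster stretch factor}. The class $\phi$ is \emph{uniformly sign-stable} if all its representation paths are sign-stable on weighted systems of curves and arcs. A lamination is \emph{$\cX$-filling} if none of its shear coordinates vanishes in any triangulation.

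Ishibashi and Kano gave the following answer to Problem~\ref{prob:PP}. Our purpose is to prove it in a simpler way.

\begin{thm}[{\cite[Theorem 1.3]{IK20}}]\label{thm:main}
The following properties of a mapping class $\phi$ of a punctured surface are equivalent.
\begin{enumerate}
\item It is generic pseudo-Anosov.
\item It is uniformly sign-stable.
\item It acts on $\bP\eML$ with North-South dynamics, and both fixed points are $\cX$-filling.
\end{enumerate}
When they hold, the cluster stretch factor $\lambda^\tri_\phi$ equals the pseudo-Anosov stretch factor for every triangulation $\tri$.
\end{thm}

\begin{rem}\label{rem:generic}
\emph{Generic} means that the complementary regions of the invariant laminations are trigons and once-punctured monogons. On the once-punctured torus, where the complement is always a once-punctured bigon, every pseudo-Anosov class counts as generic.

The condition on punctured regions is used in \cite[Section 5.2]{IK20}, although the definition in \cite[Section 2.1]{IK20} mentions only the unpunctured ones. It cannot be dropped. Puncture a pseudo-Anosov map of the four-punctured sphere at a regular fixed point. The resulting class has no unpunctured regions, but it has a punctured bigon, and the proof below shows that it fails both (2) and (3).
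\end{rem}

The proof rests on three observations about a pseudo-Anosov class with invariant laminations $L^\pm$ and stretch factor $\lambda$.
\begin{itemize}
\item The intersection numbers with $L^-$ and $L^+$ are functions on all of $\eML$, and $\phi$ multiplies them by $\lambda$ and $\lambda^{-1}$. This gives the North-South dynamics and the spectral radius together.
\item On the smallest rational subspace containing $L^+$, the map $\phi$ is linear near $L^+$. It follows that a path is sign-stable if and only if its sign at $L^+$ has no zero.
\item A flip with nonzero shear coordinate does not change which pairs of sides of a complementary region are joined by edges. So a vanishing coordinate is detected by comparing two triangulations.
\end{itemize}

\subsubsection*{Relation to prior work}
In \cite{IK20}, the North-South dynamics comes from Ivanov's theorem \cite{Iv92} on the double of $\Sigma$, followed by a block decomposition of the tangent action and an asymptotic estimate for matrices. The two stretch factors are compared through invariant train tracks \cite{BH95,Ka23}. The first observation replaces all of these steps. Using intersection numbers in this way is a classical idea for compact laminations; see \cite[Expos\'e 12]{FLP} and \cite{Iv92}.

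The implication $(2)\Rightarrow(1)$ is written out in \cite[Section 5.1]{IK20} for periodic and reducible classes. A non-generic pseudo-Anosov class needs a further argument, because $L^+$ is not among the laminations on which sign stability is tested. The second observation supplies it. Kano \cite{Ka23} studies the signs of non-generic classes by train track splittings. An invariant cone on which $\phi$ is linear also appears in the algorithm of Margalit, Strenner, Taylor and Yurtta\c{s} \cite{MSTY}.

The third observation gives a sharper form of \cite[Proposition 2.10]{IK20}, which is argued there with singular foliations. We use no lemma of \cite{IK20}. The results that we quote are the standard facts (F1)--(F4) below.

\subsection*{Organization of the paper}
Sections~\ref{sec:lam} and~\ref{sec:sign} contain the background and the definitions. Theorem~\ref{thm:main} is proved in Section~\ref{sec:pA}, using one geometric proposition whose proof occupies Section~\ref{sec:proofs}.

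\section{Measured geodesic laminations on a punctured surface}\label{sec:lam}

Let $\Sigma$ be a closed oriented surface of genus $g$ with $h\geq1$ punctures, where $h\geq4$ if $g=0$. An \emph{arc} is an essential simple arc between punctures, up to isotopy. A \emph{monogon loop} is an arc that cuts out a once-punctured monogon. An ideal triangulation has a self-folded triangle exactly when it contains a monogon loop.

As in \cite{IK20}, a \emph{triangulation} will mean an ideal triangulation without self-folded triangles. Accordingly, a \emph{flip} $(\tri,\kappa)$ of an edge $\kappa\in\tri$ is required to produce such a triangulation again.

\begin{itemize}
\item[(F1)] Any two triangulations are connected by flips. See \cite{FST} and \cite[(6.4)]{LF09}.
\end{itemize}

\begin{lem}[cf.~\cite{LF09}]\label{lem:extend}
An arc that is not a monogon loop is an edge of some triangulation.
\end{lem}

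\begin{proof}
Extend it to an ideal triangulation and flip the monogon loops one by one. Each new edge joins the enclosed puncture to a different puncture, so the number of monogon loops decreases.
\end{proof}

\subsection{Shear coordinates}
Let $\ML_0$ be the space of compactly supported measured geodesic laminations. An element of $\eML$ is a disjoint union
\[
L=L_0+\textstyle\sum_j w_ja_j
\]
of some $L_0\in\ML_0$ and finitely many arcs $a_j$ with weights $w_j>0$, the ends at each puncture spiralling in a common direction \cite{BB,BKS}. Those $L$ for which $L_0$ is a weighted multicurve, possibly empty, form the subset $\eML_\bQ$. We put $\bP\eML=(\eML\setminus\{0\})/\bR_{>0}$.

Lift an edge $\alpha\in\tri$ to the diagonal $AC$ of the quadrilateral $ABCD$, labeled clockwise, formed by the two adjacent lifted triangles. If $\mu$ is the transverse measure of $L$, the shear coordinate is
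\begin{equation}\label{eq:shear}
\sfx^\tri_\alpha(L)=\mu(\text{leaves crossing $AB$ and $CD$})-\mu(\text{leaves crossing $BC$ and $DA$}).
\end{equation}

\begin{itemize}
\item[(F2)] The map $\sfx^\tri\colon\eML\to\bR^\tri$ is a bijection, and we use it to topologize $\eML$. The coordinate change for a flip $(\tri,\kappa)$ is given by an invertible integer matrix on each of the half-spaces $\sfx^\tri_\kappa\geq0$ and $\sfx^\tri_\kappa\leq0$. Points with rational coordinates lie in $\eML_\bQ$. For $L\in\ML_0$, the coordinates of the edge ends at any puncture sum to zero. See \cite{FG07,BB}.
\item[(F3)] For $M\in\ML_0$, the geometric intersection number
\[
i(L,M)=i(L_0,M)+\textstyle\sum_jw_j\,i(a_j,M)
\]
is a continuous function of $L\in\eML$.
\end{itemize}

Fact (F3) is the continuity theorem of Fock and Goncharov \cite[Section 12]{FG06}; see also \cite{Fo97}. They state that the intersection number of rational laminations extends continuously to real ones. To identify the extension with $i$, approximate the $w_j$ by rationals, $M$ by rational multicurves, and $L_0$ by rational multicurves disjoint from the $a_j$. Then use the classical continuity of $i(\cdot,\cdot)$ and $i(a_j,\cdot)$ on $\ML_0$.

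\begin{dfn}
A lamination $L$ is \emph{$\cX$-filling} if $\sfx^\tri_\alpha(L)\neq0$ for all triangulations $\tri$ and all $\alpha\in\tri$. It is \emph{strict} if $\sfx^\tri_\kappa(L)\neq0$ for all flips $(\tri,\kappa)$.
\end{dfn}

The second condition is formally weaker, because flipping an edge may create a self-folded triangle.

\subsection{Nielsen--Thurston classification}
We use the classification in the following form \cite{Th88,FLP,CB}.

\begin{itemize}
\item[(F4)] If $\phi$ is not pseudo-Anosov, then some positive power of $\phi$ fixes a simple closed geodesic. If $\phi$ is pseudo-Anosov, there are $\lambda>1$ and nonzero $L^\pm\in\ML_0$ with $\phi(L^\pm)=\lambda^{\pm1}L^\pm$. The support $G^\pm$ of $L^\pm$ has no closed or isolated leaf, each of its half-leaves is dense in it, and its transverse measure is unique up to scale. Its complementary regions are ideal polygons and once-punctured ideal polygons, of the same types for $G^+$ and $G^-$.
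\end{itemize}

\begin{prop}[Proved in Section~\ref{sec:proofs}]\label{prop:shear}
\leavevmode
\begin{enumerate}
\item A simple closed geodesic is not strict.
\item Let $\phi$ be pseudo-Anosov. If $\phi$ is generic, then $L^+$ and $L^-$ are $\cX$-filling.
\item Let $\phi$ be pseudo-Anosov. If $L^+$ is strict, then $\phi$ is generic.
\end{enumerate}
\end{prop}

\section{Definition of sign stability}\label{sec:sign}

A labeling $\ell$ of the edges of $\tri$ by $1,\dots,N$ identifies $\eML$ with $\bR^N$. A \emph{representation path} of $\phi$ is a sequence $\gamma$ of flips and relabelings that leads from some $(\tri,\ell)$ to $\phi^{-1}(\tri,\ell)$. If its flips are $(\tri_1,\kappa_1),\dots,(\tri_m,\kappa_m)$, its \emph{sign} at $L$ is
\[
\bep_\gamma(L)=\bigl(\sgn\sfx^{\tri_1}_{\kappa_1}(L),\dots,\sgn\sfx^{\tri_m}_{\kappa_m}(L)\bigr)\in\{+,0,-\}^m.
\]
In the chart $(\tri,\ell)$, the map $\phi$ is the composite of the coordinate changes along $\gamma$. By (F2), it agrees on each set $\{\bep_\gamma=\bep\}$ with an invertible integer matrix $E_\gamma^{\bep}$. At a zero entry of $\bep$ either half-space may be used to define this matrix.

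\begin{dfn}[\cite{IK19,IK20}]
The path $\gamma$ is \emph{sign-stable} on $\Omega\subset\eML$ if there is a \emph{stable sign} $\bep\in\{+,-\}^m$ such that, for each nonzero $L\in\Omega$, we have $\bep_\gamma(\phi^n(L))=\bep$ for all large $n$. The class $\phi$ is \emph{uniformly sign-stable} if each of its representation paths is sign-stable on $\eML_\bQ$.

Let $\Omega^{\mathrm{can}}_\tri$ be the set of points whose $\tri$-coordinates are all positive or all negative. If $\gamma$ starts at $\tri$ and has stable sign $\bep$ on $\Omega^{\mathrm{can}}_\tri$, the \emph{cluster stretch factor} $\lambda^\tri_\phi$ is the spectral radius of $E^{\bep}_\gamma$.
\end{dfn}

Every flip occurs in some representation path of $\phi$: perform it, undo it, and continue by (F1). Hence
\begin{equation}\label{eq:strict}
L\text{ is strict}\iff\bep_\gamma(L)\text{ has no zero for any representation path $\gamma$ of $\phi$}.
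\end{equation}

\section{Sign stability of pseudo-Anosov mapping classes}\label{sec:pA}

Recall that a homeomorphism has \emph{North-South dynamics} if it has distinct fixed points $x^+$ and $x^-$ such that every other orbit tends to $x^+$ in forward time and to $x^-$ in backward time. In Sections~\ref{sec:NS} and~\ref{sec:criterion}, $\phi$ is any pseudo-Anosov class, generic or not.

\subsection{North-South dynamics}\label{sec:NS}
For $L\in\eML$ and $\delta>0$, put
\[
u(L)=i(L,L^-),\qquad v(L)=i(L,L^+),\qquad U_\delta=\{v<\delta u\}.
\]

\begin{lem}\label{lem:NS}
\leavevmode
\begin{enumerate}
\item For every $L\in\eML$, the sequence $\lambda^{-n}\phi^n(L)$ converges to a multiple of $L^+$. This multiple is positive unless $L\in\bR_{\geq0}L^-$.
\item Each $U_\delta$ is an open cone containing $L^+$, and $\phi(U_\delta)\subset U_\delta$. Every open cone containing $L^+$ contains some $U_\delta$.
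\end{enumerate}
In particular, $\phi$ has North-South dynamics on $\bP\eML$ with fixed points $[L^\pm]$.
\end{lem}

\begin{proof}
The functions $u$ and $v$ are continuous and homogeneous. Since $i$ is invariant under $\phi$,
\begin{equation}\label{eq:uv}
u\circ\phi=\lambda u,\qquad v\circ\phi=\lambda^{-1}v.
\end{equation}
If $v(L)=0$, then no leaf of $L$ crosses $G^+$. A polygon with at most one puncture contains no arc and no nonzero compact measured lamination. So $L$ is supported in $G^+$, and it is a multiple of $L^+$ by (F4). The same argument applies to $u$. Thus
\[
v^{-1}(0)=\bR_{\geq0}L^+,\qquad u^{-1}(0)=\bR_{\geq0}L^-.
\]
In particular $u+v$ is positive on the unit sphere of $\bR^N$, so it is comparable to the norm.

At the point $\lambda^{-n}\phi^n(L)$, the values of $u$ and $v$ are $u(L)$ and $\lambda^{-2n}v(L)$. The sequence is therefore bounded, and its only possible limit point is $\frac{u(L)}{u(L^+)}L^+$. This proves (1).

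The inclusion in (2) follows from \eqref{eq:uv}. As $\delta\to0$, the compact sets $\{v\leq\delta u\}\subset\bP\eML$ decrease to the point $[L^+]$, which gives the rest of (2). The final assertion is (1) applied to $\phi$ and to $\phi^{-1}$.
\end{proof}

\subsection{A criterion for sign stability}\label{sec:criterion}

\begin{lem}\label{lem:criterion}
A representation path $\gamma$ of $\phi$ is sign-stable on $\eML_\bQ$ if and only if $\bep:=\bep_\gamma(L^+)$ has no zero. In that case $\gamma$ has stable sign $\bep$ on all of $\eML\setminus\bR_{>0}L^-$, and $E:=E^{\bep}_\gamma$ has spectral radius $\lambda$.
\end{lem}

\begin{proof}
Suppose that $\bep$ has no zero. By continuity, $\bep_\gamma=\bep$ on some $U_\delta$. By Lemma~\ref{lem:NS}, the orbit of each point outside $\bR_{\geq0}L^-$ enters $U_\delta$ and stays there. This gives the sign stability, since $\eML_\bQ$ does not meet $\bR_{>0}L^-$. Moreover $\phi^n=E^n$ on the open set $U_\delta$, which spans $\bR^N$. So the matrices $\lambda^{-n}E^n$ converge, and the spectral radius of $E$ is at most $\lambda$. Equality holds because $EL^+=\lambda L^+$.

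For the converse, we find a nonzero point of $\eML_\bQ$ whose whole forward orbit has sign $\bep$. Let $W\subset\bR^N$ be the smallest linear subspace that is defined over $\bQ$ and contains $L^+$. Any rational linear form that vanishes at $L^+$ vanishes on $W$.

We claim that $\bep_\gamma=\bep$ on $W\cap U_\delta$ for small $\delta$. Suppose inductively that the signs before a given flip are constant there. On this set, the coordinate of the flipped edge then agrees with an integral linear form. If the form vanishes at $L^+$, it vanishes on $W$. Otherwise its sign is constant once $\delta$ is decreased. This proves the claim.

Hence $\phi=E$ on $W\cap U_\delta$. The rational subspace $E^{-1}W$ contains $L^+$, so it contains $W$. Therefore $\phi$ maps $W\cap U_\delta$ into itself. This set is open in $W$ and nonempty, so it contains a nonzero rational point $L$. By (F2) we have $L\in\eML_\bQ$, and $\bep_\gamma(\phi^n(L))=\bep$ for all $n\geq0$. If $\gamma$ is sign-stable on $\eML_\bQ$, then $\bep$ is the stable sign and has no zero.
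\end{proof}

\subsection{Proof of Theorem~\ref{thm:main}}
Suppose first that $\phi$ is not pseudo-Anosov. A power $\phi^r$ fixes a simple closed geodesic $c$, which is not strict by Proposition~\ref{prop:shear}(1). By \eqref{eq:strict}, some representation path has a zero in its sign at $\phi^{rn}(c)=c$ for every $n$. So (2) fails. Under North-South dynamics the periodic point $[c]$ would be one of the two fixed points, and it is not $\cX$-filling. So (3) fails as well.

Now let $\phi$ be pseudo-Anosov. By Lemma~\ref{lem:criterion} and \eqref{eq:strict}, condition (2) says that $L^+$ is strict. By Lemma~\ref{lem:NS}, condition (3) says that $L^+$ and $L^-$ are $\cX$-filling. Thus $(3)\Rightarrow(2)$ is immediate, and Proposition~\ref{prop:shear} gives $(2)\Rightarrow(1)\Rightarrow(3)$.

Finally, assume that these conditions hold, and take a representation path starting at any $\tri$. By the last assertion of (F2), the set $\Omega^{\mathrm{can}}_\tri$ contains no multiple of $L^-$. So Lemma~\ref{lem:criterion} gives $\lambda^\tri_\phi=\lambda$. \qed

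\section{Proof of Proposition~\ref{prop:shear}}\label{sec:proofs}

Only compact laminations occur in this section. We give $\Sigma$ a complete hyperbolic metric of finite area and realize arcs as geodesics between cusps.

\subsection{Closed geodesics}
Let $c$ be a simple closed geodesic. Sliding a point of $c$ to a puncture gives an arc $\alpha$ disjoint from $c$. If $\alpha$ is a monogon loop, replace it by the arc inside the monogon. By Lemma~\ref{lem:extend}, some triangulation contains $\alpha$. Some other triangulation does not, because the $MC(\Sigma)$-orbit of $\alpha$ is infinite. By (F1), there is therefore a flip $(\tri,\alpha)$. Every leaf counted in \eqref{eq:shear} crosses $\alpha$, so $\sfx^\tri_\alpha(c)=0$. This proves part (1).

\subsection{Generic laminations}
From now on $L$ is $L^+$ or $L^-$, with support $G$. A \emph{region} is a component $R$ of the complement of the lifted lamination in $\bH^2$. Each side of $R$ cuts off an open interval of $\partial\bH^2$ away from $R$, which we call a \emph{gate} of $R$.

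If $R$ covers a once-punctured $k$-gon, we call $R$ \emph{punctured}. It then has a cusp $P$, and we count $\{P\}$ as a gate too. We number its other gates $I_m$, $m\in\bZ$, in order, so that a generator $\tau$ of the stabilizer of $P$ sends $I_m$ to $I_{m+k}$. A geodesic from $P$ to the common endpoint of two consecutive gates is called a \emph{ray}, and so is its image in $\Sigma$. Rays are simple and disjoint from $G$.

No leaf ends at a cusp, so every cusp lies in exactly one gate of $R$. A geodesic \emph{joins} two distinct gates if it has an endpoint in each.

\begin{lem}\label{lem:gates}
We have $\sfx^\tri_\alpha(L)=0$ if and only if the vertices of the quadrilateral $ABCD$ of $\alpha$ lie in four different gates of some region.
\end{lem}

\begin{proof}
Given a region, each leaf has both endpoints in the closure of one of its gates. So if the vertices lie in four different gates, no leaf separates two of them from the other two, and the coordinate vanishes.

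Conversely, suppose that it vanishes. The two families in \eqref{eq:shear} cannot both be nonempty, and a nonempty one has positive measure. So both are empty, and each leaf meeting the quadrilateral cuts off a single vertex. At each vertex that is cut off at all, remove the corner bounded by the farthest such leaf. What remains lies in one region $R$. Each of these farthest leaves is a side of $R$ with exactly one vertex behind it, and a vertex that is not cut off is the cusp of $R$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:shear}(2)]
On the once-punctured torus, the three coordinates of $L$ sum to zero. If one of them vanished, $L$ would be a multiple of a rational point and so would lie in $\eML_\bQ$, which is false.

On any other surface, suppose that $\sfx^\tri_\alpha(L)=0$, and let $R$ be given by Lemma~\ref{lem:gates}. It is not a trigon, so it is punctured with $k=1$. A lifted edge cannot join $I_i$ and $I_j$ with $|i-j|\geq2$, since it would cross its image under $\tau$. So each of the triangles $ABC$ and $ACD$ has its vertices in gates of the form $\{P\},I_m,I_{m+1}$, and a ray starts inside it. The powers of $\tau$ permute the rays at $P$ transitively. Hence the two triangles have the same image in $\Sigma$. That triangle is self-folded along $\alpha$, a contradiction.
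\end{proof}

\subsection{Strict laminations}
For a region $R$, let $\cD(\tri)$ be the set of pairs of gates of $R$ that are joined by a lift of an edge of $\tri$. Lifted edges do not cross. So no two pairs in $\cD(\tri)$ are \emph{linked}, that is, consist of four different gates that alternate around the circle.

\begin{lem}\label{lem:invariance}
If $L$ is strict, then $\cD:=\cD(\tri)$ is independent of $\tri$. It contains every pair of gates joined by a lift of a simple closed geodesic, or by a lift of an arc that is not a monogon loop.
\end{lem}

\begin{proof}
Suppose that a flip $(\tri,\kappa)$ removes a pair $\{I,J\}$ from $\cD(\tri)$. Then a lift $AC$ of $\kappa$ has $A\in I$ and $C\in J$. The sides of $ABCD$ survive the flip, so none of them joins $I$ and $J$. Thus $B,D\notin I\cup J$. Since $A$ and $C$ separate $B$ from $D$, the four vertices lie in four different gates. Lemma~\ref{lem:gates} gives $\sfx^\tri_\kappa(L)=0$, contrary to strictness. Flips are reversible, so (F1) proves the first assertion.

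The assertion about arcs now follows from Lemma~\ref{lem:extend}. For a simple closed geodesic $c$, take an edge that crosses it. The images of this edge under high powers of the Dehn twist about $c$ are edges of triangulations, and they have lifts converging to any given lift of $c$. The endpoints of that lift are not cusps, so the gates containing them are open intervals. The assertion follows.
\end{proof}

The next lemma is the usual first-return construction along a dense leaf.

\begin{lem}\label{lem:arcs}
Let $I$ and $J$ be distinct gates of $R$, with $I=\{P\}$ if $R$ is punctured. Then they are joined by a lift of an arc that is not a monogon loop.
\end{lem}

\begin{proof}
Draw a geodesic across $R$ from the side facing $I$, or from $P$, to the side facing $J$. Its image in $\Sigma$ is embedded and misses all rays. Prolong it slightly beyond the one or two sides that it reaches, to an embedded path $\sigma$. Call the added pieces \emph{tails}.

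Every ray is asymptotic to a half-leaf, and this half-leaf is dense in $G$. So every ray meets each tail, arbitrarily near the side of $R$ at which the tail begins. Choose a ray $\rho$ and an initial segment of it that meets each tail. Shorten each tail to end at its first point on this segment, and from there follow $\rho$ back to its puncture. After two overlapping pieces of $\rho$ are pushed apart if necessary, we obtain a simple path between punctures. No lift of $\rho$ crosses a leaf, so the lift of this path through $R$ has its endpoints in $I$ and $J$.

If $h=1$, there are no monogon loops. If $h\geq2$, we can make the two endpoints different punctures. When $R$ is punctured, let $\rho$ start at a puncture other than the image of $P$. When $R$ is unpunctured, follow a ray $\rho'$ from a second puncture until it first meets the shortened $\sigma$. This happens on a tail. Cut that tail there, and use $\rho'$ instead of $\rho$ at that end.
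\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:shear}(3)]
Let $L$ be strict. We may assume that $\Sigma$ is not the once-punctured torus. If $R$ is unpunctured, then $\cD$ contains all pairs of gates, by Lemmas~\ref{lem:invariance} and~\ref{lem:arcs}. No two pairs are linked, so $R$ is a trigon.

Now let $R$ be punctured, with $P$ lying over the puncture $p$, and suppose that $k\geq2$. The same lemmas put every pair $\{\{P\},I_m\}$ in $\cD$. Such a pair is linked with $\{I_i,I_j\}$ whenever $i<m<j$. Hence
\begin{equation}\label{eq:nocurve}
\text{no lift of a simple closed geodesic joins $I_i$ and $I_j$ with $|i-j|\geq2$.}
\end{equation}

Fix a triangulation and an edge $a$ incident to $p$. Let $c$ be a boundary component of a thin regular neighbourhood of $a$ and its endpoints. The curve $c$ runs along $a$ and turns around the endpoints, each turn taking place inside a punctured complementary region. Suppose that each turn, lifted to $\bH^2$, enters and leaves its region through different sides. Then the sides crossed by a lift of $c$ bound a nested sequence of half-planes. So $c$ is homotopic to a simple closed geodesic with a lift crossing the same sides.

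If $h\geq2$, choose $a$ with distinct endpoints. Then $c$ makes a full turn at each endpoint, and its turn at $p$ leads from some $I_i$ to $I_{i+k}$. This contradicts \eqref{eq:nocurve}.

If $h=1$, every edge $a$ is a loop. Three consecutive lifts of its ends at $P$ lead into gates $I_i$, $I_j$ and $I_{i+k}$, with $i\leq j\leq i+k$. There are two curves $c$, each with a single turn: one from $I_i$ to $I_j$, and the other from $I_j$ to $I_{i+k}$. By \eqref{eq:nocurve}, we must have $k=2$ and $j=i+1$.

In this last case, colour each edge end by the side through which it leaves the punctured bigon. We have just shown that the two ends of every edge have different colours. The two ends bounding a corner of a triangle have the same colour unless one of the two rays at $p$ starts in that corner. A triangle in which no ray starts would thus have three corners of pairwise different colours, which is impossible. So there are at most two triangles. Their number is $4g-2$, and $\Sigma$ is the once-punctured torus, a contradiction.

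Hence $k=1$, and $\phi$ is generic.
\end{proof}

\end{document}
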